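\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt}
\newcommand{\parhead}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title[Rainbow partitions of trees in polynomial time]{Rainbow partitions of trees in polynomial time\texorpdfstring{\\}{ }and a sharp threshold for unequal entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}

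\begin{document}
\begin{abstract}
Anholcer, Bartkowiak, Bosek, Grytczuk, Lonc, and Rz\k{a}\.zewski proved that any $k$ partitions $\mathcal P_1,\ldots,\mathcal P_k$ of a tree $T$ into at most $k$ connected parts admit a rainbow partition: a division of the tree into connected or empty pieces $B_1,\ldots,B_k$ with $B_i$ inside a part of $\mathcal P_i$. Their proof is topological, and their algorithm needs $k^{O(k)}$ steps. They asked whether polynomial time is possible, and what happens when the partitions have different numbers of parts. We give a combinatorial proof of a matroid generalisation of their theorem, and it finds a rainbow partition in time $O(k|V(T)|+k^5)$. Hence connected maximin share allocations of additive chores on trees can be computed in polynomial time for any number of agents. For partitions of arbitrary sizes, we show that a rainbow partition exists, and can be found in polynomial time, whenever $\sum_i1/(|\mathcal P_i|-1)\ge2$. The constant $2$ is optimal. We also show that unequal sizes make trees strictly harder than paths, and we determine the worst-case loss on graphs of a given cyclomatic number.
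\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that the vertices of a tree are indivisible items, to be shared among $n$ agents in connected bundles. The maximin share (MMS) of an agent is what it can secure by cutting the tree into $n$ connected bundles and taking the worst one. If the items are goods, then all agents can receive their shares simultaneously, and such an allocation can be found in polynomial time~\cite{Bouveret}. If the items are chores, the share of an agent with cost function $\kappa_i$ is
\begin{equation}
 \MMS_i(T,n)=\min_{\mathcal P}\ \max_{X\in\mathcal P}\ \kappa_i(X),
 \label{eq:mms}
\end{equation}
the minimum being over all partitions of $T$ into at most $n$ connected parts. Xiao, Qiu, and Huang~\cite{XQH} found polynomial-time algorithms for chores on spiders and on trees of radius at most two, and left existence on general trees open.

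Anholcer, Bartkowiak, Bosek, Grytczuk, Lonc, and Rz\k{a}\.zewski~\cite{ABBGLR} settled existence by proving a rainbow partition theorem for trees. Their argument passes through the colourful KKM theorem of Gale~\cite{Gale} and a limit, and the allocation is then located by exhaustive search in time $n^{O(n)}$ plus a polynomial. They closed with three problems: the complexity of the search, graphs with long cycles, and unequal entitlements~\cite[Problems~9.1--9.3]{ABBGLR}.

We strengthen their theorem in each of these directions. The two principal results are a polynomial-time algorithm and a sufficient condition, with an optimal constant, for partitions of unequal sizes.

\subsection{Main results}
\label{sec:results}

We follow the terminology of~\cite{ABBGLR}. Graphs are finite, and $[k]=\{1,\ldots,k\}$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph, and a \emph{connected partition} of a graph is a partition of its vertices into connected sets. An \emph{allocation} of a set is an indexed family of disjoint, possibly empty, subsets that cover it. Given connected partitions $\mathcal P_1,\ldots,\mathcal P_k$, a \emph{rainbow partition} is an allocation $(B_i)_{i\in[k]}$ of the vertices in which each nonempty \emph{piece} $B_i$ is a connected subset of a member of $\mathcal P_i$.

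\begin{theorem}[Polynomial time]
\label{thm:poly}
Let $\mathcal P_1,\ldots,\mathcal P_k$ be connected partitions of a tree $T$, each with at most $k$ parts. A rainbow partition can be computed deterministically in time $O(k|V(T)|+k^5)$.
\end{theorem}

The existence statement is~\cite[Theorem~1.1]{ABBGLR}; our proof does not use it. Theorem~\ref{thm:poly} replaces the term $k^{O(k)}$ in~\cite[Theorem~8.1]{ABBGLR} by a polynomial and solves~\cite[Problem~9.1]{ABBGLR}. The next theorem puts no bound on the size of any individual partition.

\begin{theorem}[Unequal numbers of parts]
\label{thm:density}
Let $\mathcal P_1,\ldots,\mathcal P_k$ be connected partitions of a tree, and suppose that
\begin{equation}
 \sum_{i=1}^k\frac1{|\mathcal P_i|-1}\ge2,
 \label{eq:density}
\end{equation}
where $1/0=\infty$. Then a rainbow partition exists and can be computed in polynomial time. The constant $2$ cannot be decreased, even for paths.
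\end{theorem}

For example, partitions with $2,3,4,5$ parts always admit a rainbow partition, and so do partitions with $|\mathcal P_i|=100i$ once $k$ is large. In neither case does the theorem of~\cite{ABBGLR} apply to any subfamily. The hypotheses of Theorems~\ref{thm:poly} and~\ref{thm:density} are incomparable, and this cannot be avoided. A condition $\sum_if(|\mathcal P_i|)\ge1$ covering Theorem~\ref{thm:poly} would need $f(p)\ge1/p$, and $\sum_i1/|\mathcal P_i|\ge1$ is not sufficient~\cite[Problem~9.3]{ABBGLR}.

A cost function is \emph{monotone} if it vanishes on the empty set and does not decrease under inclusion. An allocation is \emph{connected} if its nonempty bundles are.

\begin{theorem}[Chores on trees]
\label{thm:chores}
Let $n$ agents share the vertices of a tree $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For nonnegative rational additive costs, a connected allocation with $\kappa_i(B_i)\le\MMS_i(T,n)$ for all $i$ can be computed in polynomial time, with $n$ part of the input.
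\item For monotone costs and entitlements $w_1,\ldots,w_n>0$ of sum $1$, there is a connected allocation with
\[
 \kappa_i(B_i)\le\MMS_i\Bigl(T,\Bigl\lfloor\frac1{2w_i}\Bigr\rfloor+1\Bigr)\qquad(i\in[n]).
\]
This becomes false if $2$ is replaced by any smaller positive constant.
\end{enumerate}
\end{theorem}

Two shorter results complete the picture. One might hope that every list of sizes that guarantees a rainbow partition on paths also does so on trees, as happens for equal sizes. Proposition~\ref{prop:spider} refutes this. On a connected graph of cyclomatic number $\beta$, the bound of $k$ parts can be replaced by $k-\beta$, and this loss is necessary for every $\beta$ (Proposition~\ref{prop:cycles}). This answers the question about the cyclomatic number in~\cite[Problem~9.2]{ABBGLR}.

\subsection{Proof strategy}
\label{sec:strategy}

Give an edge the colour $i$ if it joins two parts of $\mathcal P_i$, and root the tree. For Theorem~\ref{thm:poly}, we look for a group of $g$ colours that can cover some pendant subtrees whose removal deletes at least $g$ edges of every other colour. Fix a colour $z$ and consider the subtrees hanging below its root part. A subtree containing $m$ parts of $z$ offers $m$ places, and a colour is a candidate for it if it has fewer than $m$ edges there. If all places can be filled with distinct candidates, induction finishes the proof. Otherwise, Hall's theorem gives a collection of subtrees that can absorb all of their candidates.

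The difficulty is that these subtrees have vacant places, which must be filled by colours with too many edges. We therefore prove a stronger statement (Theorem~\ref{thm:matroid}), in which some colours are prescribed and the set of used colours must be independent in a matroid. Contraction accounts for colours reserved for other subtrees, and truncation limits the number of outside colours. Colours spanned by the group can no longer be used, so they need not lose any edges. This exemption makes the induction work, and no assignment is ever undone.

Theorem~\ref{thm:density} has an independent proof. The colour with the fewest edges takes a whole part of its partition, which may break the tree into a forest. We maintain a quadratic inequality relating the numbers of edges of the remaining colours to the number of components, and show that a uniformly random part preserves it on average.

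\subsection{Related work}
\label{sec:related}

\parhead{Chores on trees.}
The edge-colour formulation and the contraction of uncoloured edges are taken from~\cite{ABBGLR}. Removing several agents at once without harming the others is the group-satisfied method of Xiao, Qiu, and Huang~\cite[Section~4]{XQH}. For trees of radius two, they already match agents to the subtrees below one agent's root bundle and use a Hall-type obstruction when the matching fails~\cite[Section~5]{XQH}. In that setting the vacant places are single leaves, which anyone can take. Our contribution to this scheme is the matroid induction that handles arbitrary subtrees. The use of Hall obstructions in fair division also underlies the lone-divider method and envy-free matchings~\cite{AHSH}.

\parhead{Density conditions.}
Theorem~\ref{thm:density} resembles the density theorems for pinwheel covering, a scheduling problem in which agent $i$ can work at most once in any $a_i$ consecutive days. There the optimal threshold for $\sum_i1/a_i$ is $1.264\ldots$~\cite{KK26,Mishra}, and the extremal periods $2,3,5,9,\ldots$ are due to Kawamura and Soejima~\cite{KS}. The same numbers appear in our sharpness example, whose case $k=3$ is in~\cite[Problem~9.3]{ABBGLR}. We do not use these scheduling results.

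\parhead{Graphs with cycles.}
For divisible goods on the edges of a graph, Elkind, Segal-Halevi, and Suksompong~\cite{ESS} bounded the loss in the number of parts by the feedback vertex number. Bei, Hummel, and Suksompong~\cite{BHS} showed that each of a family of disjoint cycles can cost one part. Proposition~\ref{prop:cycles} is an analogue for indivisible chores.

\subsection{Organization}
After the preliminaries in Section~\ref{sec:prelim}, we prove the matroid theorem in Section~\ref{sec:matroid} and the existence part of Theorem~\ref{thm:density} in Section~\ref{sec:unequal}. Section~\ref{sec:sharp} contains the lower bounds, Section~\ref{sec:chores} derives Theorem~\ref{thm:chores}, and Section~\ref{sec:beyond} treats graphs with cycles. The running times are established in Section~\ref{sec:algorithms}, and Section~\ref{sec:open} states what remains open.

\section{Preliminaries}
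\label{sec:prelim}

\subsection{The edge-colour form}
An \emph{instance} consists of a forest $T$, a finite set $C$ of colours, and sets $E_c\subseteq E(T)$ for $c\in C$, which may overlap. For $X\subseteq V(T)$, let $e_c(X)$ count the edges of $E_c$ with both ends in $X$. An instance restricts in the obvious way to an induced subforest and to a subset of the colours.

A set $G\subseteq C$ \emph{tiles} $U\subseteq V(T)$ if $U$ has an allocation $(B_c)_{c\in G}$ in which each nonempty $B_c$ is connected and has $e_c(B_c)=0$. Then every superset of $G$ tiles $U$ too. If disjoint sets of colours tile disjoint sets of vertices, then the union of the former tiles the union of the latter. A \emph{solution} is a tiling of $V(T)$ by $C$.

Given connected partitions $\mathcal P_i$ of a tree $T$, let $E_i$ consist of the edges between different parts of $\mathcal P_i$. Then $|E_i|=|\mathcal P_i|-1$, and the parts of $\mathcal P_i$ are the components of $T-E_i$. So the rainbow partitions are exactly the solutions of this instance; compare~\cite[Proposition~2.2]{ABBGLR}.

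\subsection{Rooted trees}
Let $T$ be a rooted tree. Every subtree is rooted at its vertex nearest to the root of $T$. The \emph{lower end} of an edge is the end farther from the root. For $U\subseteq V(T)$, let
\[
 d_c(U)=|\{f\in E_c:\text{the lower end of $f$ lies in $U$}\}|.
\]
This function is additive over disjoint sets. If $U$ lies in a subtree and avoids the root of that subtree, then $d_c(U)$ has the same value in the subtree as in $T$.

A set $U$ is \emph{pendant} if it contains all descendants of its vertices. If $U\ne V(T)$ is pendant, then $T-U$ is a tree containing the root, and it has $|E_c|-d_c(U)$ edges of colour $c$. If moreover $U'$ is pendant in $T-U$, then $U\cup U'$ is pendant in $T$.

\subsection{Matroids}
We use standard notions from~\cite{Oxley}. A matroid $M$ on $C$ has rank function $\rk_M$ and closure operator $\cl_M$. For independent $G$, we have $c\notin\cl_M(G)$ if and only if $c\notin G$ and $G\cup\{c\}$ is independent. A \emph{coloop} is an element whose addition keeps every independent set independent. For independent $Y$, the contraction $M/Y$ is the matroid on $C\setminus Y$ in which $X$ is independent if $X\cup Y$ is independent in $M$. It has rank $\rk_M(C)-|Y|$, and
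\begin{equation}
 \cl_{M/Y}(X)=\cl_M(X\cup Y)\setminus Y.
 \label{eq:closure}
\end{equation}
The following is the defect form of Rado's theorem, applied to a family that contains $m_t$ copies of $X_t$.

\begin{theorem}[Rado~\cite{Rado}, Perfect~\cite{Perfect}]
\label{thm:rado}
Let $M$ be a matroid on $C$, let $X_1,\ldots,X_q\subseteq C$, and let $m_1,\ldots,m_q$ be positive integers. Consider pairwise disjoint sets $S_t\subseteq X_t$ with $|S_t|\le m_t$ whose union is independent. The maximum of $\sum_t|S_t|$ equals
\begin{equation}
 \min_{F\subseteq[q]}\Bigl(\rk_M\Bigl(\bigcup_{t\in F}X_t\Bigr)+\sum_{t\notin F}m_t\Bigr).
 \label{eq:rado}
\end{equation}
\end{theorem}

\section{From independent transversals to rainbow partitions}
\label{sec:matroid}

\subsection{Reductions}
Consider an instance on a rooted tree $T$, a matroid $M$ on its colour set $C$, and an integer $m\ge1$. An \emph{$(M,m)$-reduction} is a pair $(G,U)$ in which $G$ is independent, $U$ is pendant, $G$ tiles $U$, and one of the following holds:
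\begin{enumerate}
\item $U=V(T)$ and $|G|\le m$;
\item $U\ne V(T)$, $|G|\le m-1$, and $d_c(U)\ge|G|$ for every $c\in C\setminus\cl_M(G)$.
\end{enumerate}
The reduction is \emph{complete} in case~(i) and \emph{partial} in case~(ii).

\begin{theorem}[Matroid form]
\label{thm:matroid}
Let $P$ be independent in $M$, let $1\le|P|\le m\le\rk_M(C)$, and suppose that $|E_c|\le m-1$ for every $c\in P$. Then there is an $(M,m)$-reduction $(G,U)$ with $P\subseteq G$.
\end{theorem}

Nothing is assumed about the colours outside $P$. If $|P|=m$, then the reduction must be complete with $G=P$, so $P$ tiles $V(T)$. The rainbow partition theorem is thus the case in which $M$ is the free matroid, $P=C$, and $m=k$.

The proof is by induction on $m$. We first find a reduction that uses at least one colour, without control over which colours it uses.

\begin{lemma}[One step]
\label{lem:step}
Let $m\ge1$, and assume that Theorem~\ref{thm:matroid} holds for all parameters smaller than $m$. If $\rk_M(C)\ge m$ and $z$ is a coloop of $M$ with $|E_z|\le m-1$, then there is an $(M,m)$-reduction $(G,U)$ with $G\ne\varnothing$.
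\end{lemma}

\begin{proof}
If $E_z=\varnothing$, take $(\{z\},V(T))$. Otherwise, let $K$ be the component of $T-E_z$ containing the root, and let $A_1,\ldots,A_q$ be the components of $T-K$. Each $A_t$ is pendant and is joined to $K$ by an edge of $E_z$. Put $m_t=d_z(A_t)\ge1$. Then
\begin{equation}
 e_z(A_t)=m_t-1\qquad\text{and}\qquad\sum_{t=1}^qm_t=|E_z|\le m-1.
 \label{eq:places}
\end{equation}
Define the set of candidates for $A_t$ by
\[
 X_t=\{c\in C\setminus\{z\}:e_c(A_t)\le m_t-1\}.
\]
Since $d_c(A_t)\ge e_c(A_t)$ and $d_z(A_t)=m_t$, we have
\begin{equation}
 d_c(A_t)\ge m_t\qquad(c\in C\setminus X_t).
 \label{eq:outsiders}
\end{equation}
Choose sets $S_t\subseteq X_t$ attaining the maximum in Theorem~\ref{thm:rado}.

\emph{Case 1: $|S_t|=m_t$ for all $t$.} Apply Theorem~\ref{thm:matroid} to $T[A_t]$ with the matroid $M$, the parameter $m_t<m$, and the prescribed set $S_t$. It shows that $S_t$ tiles $A_t$. The colour $z$ lies in no $S_t$ and tiles $K$. Hence $G=\{z\}\cup S_1\cup\cdots\cup S_q$ tiles $V(T)$. This set is independent because $z$ is a coloop, and $|G|\le m$ by~\eqref{eq:places}. So $(G,V(T))$ is a complete reduction.

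\emph{Case 2: $\sum_t|S_t|<\sum_tm_t$.} Let $F$ attain the minimum in~\eqref{eq:rado}. Then $F\ne\varnothing$, and
\[
 \sum_{t\in F}|S_t|\ge\sum_{t=1}^q|S_t|-\sum_{t\notin F}m_t=\rk_M\Bigl(\bigcup_{t\in F}X_t\Bigr).
\]
Thus the independent set $\bigcup_{t\in F}S_t$ spans $\bigcup_{t\in F}X_t$. If this independent set is nonempty, keep the indices $t\in F$ with $S_t\ne\varnothing$ and put $P_t=S_t$ for them. If it is empty, then $X_t\subseteq\cl_M(\varnothing)$ for all $t\in F$; keep a single index $t\in F$ and put $P_t=\{z\}$. Renumber so that the kept indices are $1,\ldots,s$. In both situations, $s\ge1$, the sets $P_t$ are disjoint, their union is independent, and for each $t\in[s]$,
\begin{equation}
 1\le|P_t|\le m_t,\qquad e_c(A_t)\le m_t-1\quad(c\in P_t),\qquad X_t\subseteq\cl_M(P_1\cup\cdots\cup P_s).
 \label{eq:prescribed}
\end{equation}

For $t=1,\ldots,s$ in turn, we enlarge $P_t$ to a set $G_t$ with $|G_t|\le m_t$, keeping the $s$ current sets disjoint and their union independent. At stage $t$, let
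\[
 Y_t=G_1\cup\cdots\cup G_{t-1}\cup P_{t+1}\cup\cdots\cup P_s.
\]
The set $P_t$ is independent in $M/Y_t$. By~\eqref{eq:places}, $|Y_t|\le m-1-m_t$, so $M/Y_t$ has rank at least $m_t$. Theorem~\ref{thm:matroid}, applied to $T[A_t]$ with colour set $C\setminus Y_t$, gives an $(M/Y_t,m_t)$-reduction $(G_t,U_t)$ with $P_t\subseteq G_t$. Then $G_t$ is disjoint from $Y_t$ and $Y_t\cup G_t$ is independent in $M$, as required.

Put $G=G_1\cup\cdots\cup G_s$ and $U=U_1\cup\cdots\cup U_s$. The set $G$ is independent, $1\le|G|\le m-1$, and $G$ tiles $U$. The set $U$ is pendant and avoids the root. Let $c\notin\cl_M(G)$ and $t\in[s]$. If $(G_t,U_t)$ is complete, then $U_t=A_t$. As $c\notin X_t$ by~\eqref{eq:prescribed}, inequality~\eqref{eq:outsiders} gives $d_c(U_t)\ge m_t\ge|G_t|$. If $(G_t,U_t)$ is partial, note that $Y_t\cup G_t\subseteq G$. By~\eqref{eq:closure}, the colour $c$ belongs to $C\setminus Y_t$ and not to $\cl_{M/Y_t}(G_t)$, so again $d_c(U_t)\ge|G_t|$. Summing over $t$ yields $d_c(U)\ge|G|$, and $(G,U)$ is a partial reduction.
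\end{proof}

\subsection{Proof of the matroid form}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Assume the theorem for all parameters smaller than $m$; for $m=1$ this assumption is void. Lemma~\ref{lem:step} is then available for all parameters up to $m$.

Define a matroid $N$ on $C$ by declaring $X$ independent if
\begin{equation}
 X\cup P\text{ is independent in }M\qquad\text{and}\qquad|X\cup P|\le m.
 \label{eq:N}
\end{equation}
This is the direct sum of the free matroid on $P$ and the truncation of $M/P$ to rank $m-|P|$. It has rank $m$, and every element of $P$ is a coloop of $N$.

We start with the partial $(N,m)$-reduction $(\varnothing,\varnothing)$ and enlarge it repeatedly. Let $(G,U)$ be a partial $(N,m)$-reduction, and suppose that some $z\in P$ is not in $G$. Put $m'=m-|G|\ge1$. Since $z$ is a coloop, $z\notin\cl_N(G)$. Hence $d_z(U)\ge|G|$, and $T-U$ has at most $m'-1$ edges of colour $z$. The matroid $N/G$ has rank $m'$ and has $z$ as a coloop. Lemma~\ref{lem:step} gives an $(N/G,m')$-reduction $(G',U')$ of $T-U$ with $G'\ne\varnothing$.

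We check that $(G\cup G',U\cup U')$ is an $(N,m)$-reduction. The set $G\cup G'$ is independent in $N$ and tiles the pendant set $U\cup U'$. If $(G',U')$ is complete, then $U\cup U'=V(T)$ and $|G\cup G'|\le m$. If it is partial, then $U\cup U'\ne V(T)$ and $|G\cup G'|\le m-1$. In that case, a colour $c\notin\cl_N(G\cup G')$ lies in neither $\cl_N(G)$ nor $\cl_{N/G}(G')$, so
\[
 d_c(U\cup U')=d_c(U)+d_c(U')\ge|G|+|G'|.
\]

Each round adds a colour. We therefore reach an $(N,m)$-reduction $(G,U)$ that is complete or satisfies $P\subseteq G$. If it is complete, then $(G\cup P,V(T))$ is a complete $(M,m)$-reduction by~\eqref{eq:N}. Otherwise, $P\subseteq G$ and $|G|\le m-1$. Then, by~\eqref{eq:N}, a set $G\cup\{c\}$ is independent in $N$ exactly when it is independent in $M$. Hence $\cl_N(G)=\cl_M(G)$, and $(G,U)$ is a partial $(M,m)$-reduction.
\end{proof}

\section{Unequal numbers of parts}
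\label{sec:unequal}

\subsection{Certificates}
In this section, $T$ is a forest with $s\ge1$ components, and we abbreviate $|E_c|$ to $e_c$. A \emph{certificate} for an instance on $T$ is a pair $(r,y)$, where $r\ge s$ is an integer and $y\in[0,1]^C$, such that
\begin{equation}
 \sum_{c\in C}y_c=r\qquad\text{and}\qquad2\sum_{c\in C}e_cy_c^2\le r(r-s+1).
 \label{eq:certificate}
\end{equation}
One can view $y$ as a fractional selection of $r$ colours. We show that an instance with a certificate has a solution. The first lemma allows us to select a colour with the fewest edges in full.

\begin{lemma}
\label{lem:normal}
Suppose that an instance has a certificate, and let $z$ be a colour minimising $e_z$. Then it has a certificate $(r,y)$ with $y_z=1$ and $2e_z\le r-s+1$.
\end{lemma}

\begin{proof}
Take any certificate $(r,y)$. If $e_z=0$, raise $y_z$ to $1$ and lower other coordinates to restore the sum $r\ge1$. This does not increase $\sum_ce_cy_c^2$, and $0\le r-s+1$.

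Now let $e_z\ge1$. Since $0<r\le|C|$, there is $\tau>0$ with $\sum_c\min\{1,\tau/e_c\}=r$. The number $\min\{1,\tau/e_c\}$ minimises $e_cx^2-2\tau x$ over $x\in[0,1]$. Summing over $c$, we see that
\begin{equation}
 y_c=\min\{1,\tau/e_c\}\qquad(c\in C)
 \label{eq:water}
\end{equation}
minimises $\sum_ce_cy_c^2$ among the vectors in $[0,1]^C$ of sum $r$. So we may assume~\eqref{eq:water}. Then $e_cy_c\ge\min\{e_z,\tau\}$ for every $c$, and~\eqref{eq:certificate} implies
\[
 2\min\{e_z,\tau\}\le r-s+1.
\]
If $\tau\ge e_z$, then $(r,y)$ has both required properties.

If $\tau<e_z$, then $y_c=\tau/e_c$ for all $c$, and $r\ge2\tau+s-1$. Consequently,
\[
 \sum_{c\in C}\frac{e_z}{e_c}=\frac{e_z}{\tau}\,r\ge2e_z+s-1.
\]
Put $r'=2e_z+s-1\ge s$. Start from the vector $(e_z/e_c)_{c\in C}\in[0,1]^C$ and lower coordinates other than $z$ until the sum is $r'$. The resulting vector $y'$ has $y'_z=1$ and $e_cy'_c\le e_z$ for all $c$. Hence $2\sum_ce_c(y'_c)^2\le2e_zr'=r'(r'-s+1)$, and $(r',y')$ is the desired certificate.
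\end{proof}

\subsection{Removing one part}

\begin{lemma}
\label{lem:remove}
Suppose that an instance has a certificate, and let $z$ be a colour minimising $e_z$. Then $T-E_z$ has a component $K$ such that either $K=V(T)$, or the instance on $T-K$ with colour set $C\setminus\{z\}$ has a certificate.
\end{lemma}

\begin{proof}
Take $(r,y)$ as in Lemma~\ref{lem:normal}, and write $e=e_z$ and $u=r-s+1$. The forest $T-E_z$ has $p=s+e$ components. We may assume $p\ge2$, so that $T-K$ is nonempty for each of them. Since $u\ge\max\{1,2e\}\ge e+1$, we have
\begin{equation}
 u\ge2e\qquad\text{and}\qquad r\ge p.
 \label{eq:signs}
\end{equation}

For a component $K$ of $T-E_z$, let $\delta(K)$ be the number of edges of $T$ leaving $K$. These edges belong to $E_z$, and every edge of $E_z$ leaves exactly two components. So $\delta(K)\le e$ and $\sum_K\delta(K)=2e$. Because $K$ is connected and $T$ is acyclic, the number of components of $T-K$ is
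\begin{equation}
 s_K=s-1+\delta(K)\le p-1\le r-1.
 \label{eq:components}
\end{equation}
Let
\[
 Q_K=\sum_{c\ne z}e_c\bigl(V(T)\setminus K\bigr)\,y_c^2.
\]
Choose $K$ uniformly at random. Every edge meets at least one of the $p$ components, so it survives in $T-K$ with probability at most $1-1/p$. By~\eqref{eq:certificate} and $y_z=1$, we have $2\sum_{c\ne z}e_cy_c^2\le ru-2e$. Using $s-1=r-u$ and then~\eqref{eq:signs}, we obtain
\begin{align*}
 \mathbb E\bigl[2Q_K+(r-1)s_K\bigr]
 &\le(ru-2e)\Bigl(1-\frac1p\Bigr)+(r-1)\Bigl(r-u+\frac{2e}p\Bigr)\\
 &=r(r-1)-\frac{(r-p)(u-2e)}p\\
 &\le r(r-1).
\end{align*}
Thus some $K$ satisfies $2Q_K\le(r-1)(r-s_K)$. Together with~\eqref{eq:components}, this says that $r-1$ and the restriction of $y$ to $C\setminus\{z\}$ form a certificate on $T-K$.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:density}]
The colour $z$ tiles the set $K$ of Lemma~\ref{lem:remove}. By induction on $|C|$, every instance with a certificate therefore has a solution.

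Now let $T$ be a tree, so $s=1$, and let $\sum_c1/e_c\ge2$. Choose $z$ minimising $e_z$. If $e_z=0$, then $z$ tiles $V(T)$. Otherwise, the vector $(e_z/e_c)_{c\in C}$ lies in $[0,1]^C$ and has sum at least $r=2e_z$. Lower it to a nonnegative vector $y$ of sum $r$. Then $2\sum_ce_cy_c^2\le2e_zr=r^2$, so $(r,y)$ is a certificate.
\end{proof}

\section{Sharpness and limitations}
\label{sec:sharp}

\subsection{The constant two}

\begin{proposition}
\label{prop:ruler}
For every $k\ge1$, some path has connected partitions $\mathcal P_1,\ldots,\mathcal P_k$ with $|\mathcal P_i|=2^{i-1}+1$ and no rainbow partition. For them, the sum in~\eqref{eq:density} is $2-2^{1-k}$.
\end{proposition}

\begin{proof}
On the path $v_1v_2\cdots v_{2^k}$, give $v_jv_{j+1}$ the colour $i$ if $j$ is an odd multiple of $2^{k-i}$. Then $|E_i|=2^{i-1}$. For $k=1$ there is clearly no solution. For $k\ge2$, the middle edge has colour $1$, so in any solution $B_1$ misses one half of the path. Intersecting the other pieces with that half gives a tiling of it by the colours $2,\ldots,k$. After renaming the colours, each half is the instance for $k-1$, which has no solution by induction.
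\end{proof}

\subsection{Trees versus paths}
By the Cauchy--Schwarz inequality, \eqref{eq:density} holds whenever $\sum_c|E_c|\le k^2/2$. On paths, almost twice as many edges can be allowed. Indeed, by~\cite[Lemma~2.3 and Proposition~5.2]{ABBGLR}, an instance on a path with no solution gives a word of length $\sum_c|E_c|$ that contains all orderings of the $k$ colours as subsequences. Kleitman and Kwiatkowski~\cite{KK76} proved that such a word has length at least $(1-o(1))k^2$. The corresponding statement for trees is false.

\begin{proposition}
\label{prop:spider}
Let $m\ge1$ and $k=3m$. There is an instance on a tree, with $m$ colours of $2m$ edges each and $2m$ colours of $3m$ edges each, that has no solution. For large $m$, every instance on a path with these numbers of edges has a solution.
\end{proposition}

\begin{proof}
The numbers of edges add up to $8m^2=\frac89k^2$, so the second claim follows from the preceding discussion.

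For the first, split the colours into a set $X$ of size $m$ and a set $Y$ of size $2m$. An edge of \emph{type} $X$ carries exactly the colours of $X$, and likewise for $Y$. Attach $2m$ paths, called legs, to a centre $o$. Read from $o$ outwards, $m$ short legs have two edges, of types $X,Y$, and $m$ long legs have three edges, of types $Y,X,Y$. The numbers of edges are as claimed. Suppose that there is a solution. Every piece avoiding $o$ lies in a single leg.

If the piece containing $o$ has a colour in $X$, then it misses both ends of the last edge of every leg. This edge has type $Y$. So every leg contains a nonempty piece with a colour in $X$ or two nonempty pieces with colours in $Y$. The available colours serve at most $(m-1)+m<2m$ legs, a contradiction.

If the piece containing $o$ has a colour in $Y$, then it misses the leaf of each short leg. On each long leg it misses three vertices, which span edges of both types and so need two pieces. This requires $3m$ further colours, and only $3m-1$ remain.
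\end{proof}

\section{Fair division consequences}
\label{sec:chores}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
If $\mathcal P_i$ attains $\MMS_i(T,p_i)$ for each $i$, then by monotonicity every rainbow partition satisfies $\kappa_i(B_i)\le\MMS_i(T,p_i)$.

(a) For additive costs, a partition attaining~\eqref{eq:mms} can be computed in polynomial time. If $|V(T)|\le n$, use singletons; otherwise use the min--max tree partitioning algorithm of Becker, Schach, and Perl~\cite{BSP}. Do this for each agent and apply Theorem~\ref{thm:poly} with $k=n$.

(b) With $p_i=\lfloor1/(2w_i)\rfloor+1$, we have $1/(|\mathcal P_i|-1)\ge2w_i$, so Theorem~\ref{thm:density} applies. For sharpness, let $0<\gamma<2$ and choose $n$ with $D=2-2^{1-n}\ge\gamma$. Take the $n$ partitions of Proposition~\ref{prop:ruler} and the entitlements $w_i=2^{1-i}/D$. Let $\kappa_i$ be $0$ on subsets of members of $\mathcal P_i$ and $1$ on all other sets. Since $\lfloor1/(\gamma w_i)\rfloor+1\ge|\mathcal P_i|$, all the shares defined with $\gamma$ in place of $2$ are zero. A connected allocation meeting them would be a rainbow partition, and there is none.
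\end{proof}

\section{Beyond trees}
\label{sec:beyond}

The \emph{cyclomatic number} of a connected graph $\Gamma$ is $|E(\Gamma)|-|V(\Gamma)|+1$. The upper bound below extends the edge-deletion argument given for cycles in~\cite[Proposition~5.5]{ABBGLR}. The lower bound shows that this simple argument is optimal.

\begin{proposition}
\label{prop:cycles}
Let $\beta\ge1$.
\begin{enumerate}
\item On a connected graph of cyclomatic number $\beta$, any $k$ connected partitions with at most $k-\beta$ parts each admit a rainbow partition, which can be computed in polynomial time.
\item For every $k\ge2\beta$, some connected graph of cyclomatic number $\beta$ has $k$ connected partitions with $k-\beta+1$ parts each and no rainbow partition.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Delete $\beta$ edges to obtain a spanning tree, and split every part into its components in this tree. Each deletion adds at most one part to each partition, so Theorem~\ref{thm:poly} applies to the refined partitions. Its output is also a rainbow partition for the original ones.

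(ii) Put $p=k-\beta+1\ge\beta+1$ and take vertices $t_1,\ldots,t_p$. For each $a\in[p-1]$, join $t_a$ to $t_{a+1}$ by a path whose edges have colours $1,\ldots,k$ in this order. For each $a\in[\beta]$, add a second path from $t_a$ to $t_{a+1}$, with colours $k,\ldots,1$. All paths are internally disjoint, so the graph has cyclomatic number $\beta$. Deleting the edges of colour $i$ leaves $p$ components, each containing one vertex $t_a$. Let these form $\mathcal P_i$.

In a rainbow partition, $t_1,\ldots,t_p$ lie in $p$ different pieces. Let $a\in[\beta]$, with $t_a\in B_i$ and $t_{a+1}\in B_j$. On one of the two paths from $t_a$ to $t_{a+1}$, colour $i$ precedes colour $j$. A vertex $v$ between these two edges is separated from $t_a$ by $\mathcal P_i$ and from $t_{a+1}$ by $\mathcal P_j$, so $v\notin B_i\cup B_j$. The piece containing $v$ is therefore confined to the interior of that path. Altogether there are at least $p+\beta=k+1$ nonempty pieces, a contradiction.
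\end{proof}

\section{Algorithms}
\label{sec:algorithms}

We work in the RAM model, and each partition is given by listing the part of every vertex.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Compute the sets $E_i$ and contract all edges that have no colour. Taking preimages turns a solution of the contracted instance into a solution of the original one: preimages of connected sets are connected, and no coloured edge is contracted. Both operations take time $O(k|V(T)|)$. We may now assume that the tree has at most $\sum_i|E_i|\le k(k-1)$ edges.

Let \textsc{Extend} and \textsc{Step} be the mutually recursive procedures described in the proofs of Theorem~\ref{thm:matroid} and Lemma~\ref{lem:step}. Each returns a reduction together with its tiling. We run \textsc{Extend} with the free matroid, $P=C$, and $m=k$; the output is a solution.

\emph{The number of calls.} We claim that a call of either procedure with parameter $m$ that returns the colour set $G$ involves at most $m|G|$ calls of \textsc{Step}, counting nested calls and the call itself. Use induction on the recursion tree. A call of \textsc{Extend} makes calls of \textsc{Step} with parameters at most $m$, and they return disjoint subsets of $G$. This gives the bound $m|G|$. A call of \textsc{Step} makes calls of \textsc{Extend} with parameters at most $m-1$, which again return disjoint subsets of $G$. As $G\ne\varnothing$, the total is at most $1+(m-1)|G|\le m|G|$. Hence \textsc{Step} is called at most $k^2$ times. The same bound holds for \textsc{Extend}, since each of its calls directly makes a call of \textsc{Step}.

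\emph{The matroids.} Every matroid that occurs, on a ground set $C'\subseteq C$, is described by a chain $L_1\subseteq\cdots\subseteq L_h\subseteq C'$ and integers $b_1,\ldots,b_h\ge0$: a set $X$ is independent if and only if
\[
 |X\cap L_i|\le b_i\qquad(i\in[h]).
\]
The free matroid has $h=0$. Contracting an independent set $Y$ replaces $(L_i,b_i)$ by $(L_i\setminus Y,\,b_i-|Y\cap L_i|)$. To obtain the matroid~\eqref{eq:N}, make this replacement with $Y=P$, keep $P$ in the ground set, and append $(C'\setminus P,\,m-|P|)$. Both operations preserve the chain condition. Only the second lengthens the chain, and nested calls of \textsc{Extend} have strictly decreasing parameters, so $h\le k$. An update takes time $O(k^2)$.

\emph{The transversal.} The sets $S_t$ and $F$ in \textsc{Step} come from one maximum flow. Put $L_{h+1}=C'$. The network has a source, a node for each $t\in[q]$, a node for each colour, and nodes $\ell_1,\ldots,\ell_{h+1}$, the last of which is the sink. Its arcs go
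\begin{enumerate}
\item from the source to each $t$, with capacity $m_t$;
\item from $t$ to each $c\in X_t$, with infinite capacity;
\item from $c$ to $\ell_i$, where $i$ is least with $c\in L_i$, with capacity $1$;
\item from $\ell_i$ to $\ell_{i+1}$ for $i\in[h]$, with capacity $b_i$.
\end{enumerate}
Integral flows correspond to the families $(S_t)$ of Theorem~\ref{thm:rado}, where $S_t$ consists of the colours receiving flow from $t$. Take a minimum cut, and let $F$ be the set of nodes $t$ on its source side. This side contains $\bigcup_{t\in F}X_t$, and the cut has capacity $\sum_{t\notin F}m_t+\gamma$, where $\gamma$ comes from arcs of types~(iii) and~(iv). The elements of any independent subset of $\bigcup_{t\in F}X_t$ can simultaneously send one unit each to the sink, so the rank of this union is at most $\gamma$. Thus $F$ attains the minimum in~\eqref{eq:rado}.

The network has $O(k^2)$ arcs and flow value less than $k$, so augmenting paths find the flow and the cut in time $O(k^3)$. Finding $K$, the sets $A_t$, and all numbers $e_c(A_t)$ takes time $O(k^2)$, as does setting up a recursive call. The whole recursion therefore takes time $O(k^5)$.
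\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:density}]
Existence was proved in Section~\ref{sec:unequal} and sharpness in Proposition~\ref{prop:ruler}. For the algorithm, we first show how to test whether an instance on a forest has a certificate. For each integer $r$ with $s\le r\le|C|$, we minimise $\sum_ce_cy_c^2$ over the vectors in $[0,1]^C$ of sum $r$ and compare with~\eqref{eq:certificate}. If at least $r$ colours have no edges, the minimum is $0$. Otherwise, these colours get $y_c=1$ and the others are given by~\eqref{eq:water}. Here $\tau$ solves a monotone piecewise linear equation with breakpoints at the integers $e_c$, so it can be computed exactly in polynomial time.

Now choose a colour $z$ with the fewest edges and try all components $K$ of $T-E_z$. By Lemma~\ref{lem:remove}, one of them leaves either nothing or an instance with a certificate. Put $B_z=K$, delete $K$ and $z$, and repeat. There are at most $k$ rounds, each with at most $|V(T)|$ tests.
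\end{proof}

\section{Open problems}
\label{sec:open}

Theorem~\ref{thm:density} is the best possible condition of its form, but it does not characterise the lists of sizes that guarantee a rainbow partition. The following two questions remain open.

\begin{problem}[Large partitions]
What is the infimum of the constants $\gamma$ such that $\sum_i1/|\mathcal P_i|\ge\gamma$ guarantees a rainbow partition on every tree, provided that all $|\mathcal P_i|$ are sufficiently large? Proposition~\ref{prop:spider} and Theorem~\ref{thm:density} place it between $7/6$ and $2$.
\end{problem}

\begin{problem}[Total number of edges]
What is the least value of $\sum_c|E_c|$ in an instance on a tree with $k$ colours and no solution? It exceeds $k^2/2$, and it is at most $8k^2/9$ when $3$ divides $k$.
\end{problem}

\end{document}
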